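\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks,linkcolor=blue,citecolor=ForestGreen]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dfn}[1]{\textit{\textcolor{red}{#1}}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\gap}[1]{\,[#1]\,}

\begin{document}

\title{On the Length of the Longest Game of Topswops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Conway's game Topswops, the cards $1,\dots,n$ are stacked in some order, and as long as the top card $v$ is not $1$, the top $v$ cards are reversed. We show that for some starting orders the game lasts $2^{\Omega(n)}$ steps. The best earlier lower bound that we know of is the quadratic bound of Morales and Sudborough. Together with Knuth's Fibonacci upper bound, our result shows that the logarithm of the length of the longest game is $\Theta(n)$. This determines the type of growth in a problem of Conway and Knuth. The construction adapts the layered scheme that Jeong used to obtain friends-and-strangers graphs of exponential diameter.
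\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

Shuffle a pack of cards numbered from $1$ to $n$ and hold it face up. Read the number $v$ on the top card, lift off the top $v$ cards, and put them back in reverse order. Repeat until card $1$ comes to the top. The player makes no decisions, so the starting order determines the whole game. How long can the game last?

\begin{definition}
A \dfn{deck} is an ordering $d_1d_2\cdots d_n$ of $\{1,\dots,n\}$, read from top to bottom. If $v=d_1>1$, a \dfn{step} of \dfn{Topswops} replaces the deck by $d_vd_{v-1}\cdots d_1d_{v+1}\cdots d_n$. The game ends when $d_1=1$. We write $f(n)$ for the largest number of steps in a game with $n$ cards.
\end{definition}

For example, $3142\to4132\to2314\to3214\to1234$ is a longest game with four cards.

The game is due to Conway and was popularized by Gardner \cite{Gar}. Wilf observed that it always ends, because the sum of $2^i$ over all $i$ with $d_i=i$ increases at every step (see \cite{Gar}). Knuth proved that $f(n)\le F_{n+1}-1$, where $F_n$ is the $n$th Fibonacci number, and asked for good upper and lower bounds on $f$; see \cite{BKK} and \cite[Section 7.2.1.2, Exercises 107--109]{Knu}. In the other direction, Morales and Sudborough \cite{MS} proved that $f(n)=\Omega(n^2)$ by chaining together games of linear length. We know of no better lower bound.

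Exact values give no hint of rapid growth: computer search shows that $f(18)=191$ and $f(19)=221$ \cite{KTAA}. On the other hand, the related process of homing, in which a card is moved to its own position and the cards in between are shifted, can take $2^{n-1}-1$ steps \cite{EW}. This leaves the following question.

\begin{question}\label{q:main}
What is the order of growth of $f(n)$? In particular, is $f(n)$ bounded by a polynomial in $n$?
\end{question}

\subsection{Main Results and Organization}

We show that the growth is exponential.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that $f(n)\ge 2^{cn}$ for all sufficiently large $n$. Consequently, $\log f(n)=\Theta(n)$.
\end{theorem}

The constant that the proof gives is very small, and we do not try to optimize it.

The architecture comes from Jeong's construction of friends-and-strangers graphs with components of exponential diameter \cite{Jeo}. There, each layer adds a bounded number of vertices, and one complete exchange of tokens in a layer forces several complete exchanges in the preceding layer. We build our deck in the same way. Each layer adds a bounded number of cards, and one run of a layer, which we call a drive, contains two drives of the preceding layer.

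The difficulty lies in a different place, however. Jeong's swaps are reversible, so a layer can be used again, and the work goes into excluding shortcuts. Topswops has no shortcuts to exclude. But its steps cannot be undone, and each card can reverse a prefix of only one length. Our work goes into making a layer reusable, and for this we use two tools.

\begin{itemize}
\item Cards that have not yet been played can be given values that carry out a prescribed rearrangement of a few long strings of cards.
\item The disorder that these cards leave behind can be repaired by dealing them into prepared slots and collecting them in their original order. A drive and its repair need only three interventions from the next layer, however many cards are involved.
\end{itemize}

The general plan of running a computation and then restoring its workspace is familiar from reversible computing \cite{Ben}.

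Section \ref{sec:background} sets up a convenient way to view the deck and describes dealing and collecting. Section \ref{sec:rearranging} treats rearrangements. In Section \ref{sec:main} we build the layers and prove Theorem \ref{thm:main}. Section \ref{sec:open} lists some open problems.

\subsection{Notation}

We treat cards as physical objects and assign their values as the construction proceeds. Cards that receive no value will not reach the top during the part of the game that we analyze, and they are given the unused values at the end.

\begin{itemize}
\item A \dfn{string} is a sequence of distinct cards. Its length is $|S|$, its reverse is $S^{\rev}$, and juxtaposition denotes concatenation.
\item A \dfn{place} in a string is the boundary between two consecutive cards.
\item A card is \dfn{played} when it is on top and a step is taken.
\end{itemize}

\section{Background}\label{sec:background}

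\subsection{Hands and Tables}

Fix a nonempty string, the \dfn{core}, which will never be split. We write the deck from top to bottom as
\[
H\ (\text{core})\ T^{\rev},
\]
and call $H$ the \dfn{hand} and $T$ the \dfn{table}. Thus both are read from the outside of the deck towards the core. We name the two ends of the core \dfn{east} and \dfn{west}. At any time one of $H$ and $T$ is the east list and the other is the west list. The \dfn{height} of a place in the table is the number of cards of the table before it.

A card has \dfn{target} $h$ if its value is $n-h$. Most cards will be specified by their targets, which makes their effect independent of $n$.

\begin{lemma}\label{lem:step}
Suppose that the top card has target $h$, and that $T=T_1T_2$ with $|T_1|=h$ and $T_2$ nonempty. Then the next step replaces the hand by $T_2$ and the table by $T_1H$.
\end{lemma}

\begin{proof}
The deck is $H\,(\text{core})\,T_2^{\rev}\,T_1^{\rev}$, and everything except $T_1^{\rev}$ is reversed. The result is $T_2\,(\text{core})^{\rev}\,(T_1H)^{\rev}$.
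\end{proof}

We say that this step \dfn{cuts} the table at height $h$. It brings the card after the cut to the top, and it preserves the order of the cards within $H$, $T_1$ and $T_2$. Two cuts in succession have one of the following effects.

\begin{itemize}
\item Cuts at heights $h$ and then $h+t$, where $0<t<|H|$, move the first $t$ cards of the hand into the table at height $h$. We call this a \dfn{pop}.
\item Cuts at heights $h+t$ and then $h$ move the $t$ cards of the table between these heights to the front of the hand. We call this a \dfn{push}.
\end{itemize}

\subsection{Dealing and Collecting}

Let $S_1,\dots,S_m$ be disjoint strings of at least two cards each, which we call \dfn{pieces}. Put $X=S_1\cdots S_m$, and let $X'$ be the concatenation of the same pieces in any order. We describe how the game can turn $X'$ into $X$.

Let $\Theta$ be a further string, the \dfn{track}, and let $\sigma_1,\dots,\sigma_m$ be distinct integers between $1$ and $|\Theta|-1$. The \dfn{slot} of $S_i$ is the place after the $\sigma_i$th card of $\Theta$. Let $a_i$ and $a_i'$ be the cards before and after this slot. Let $\Theta^+$ be the result of inserting every piece into its slot.

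Among the pieces $S_j$ with $\sigma_j<\sigma_i$, let $t_i$ be the total length of those that precede $S_i$ in $X'$, and let $t_i'$ be the total length of those that follow $S_i$ in $X$. Given integers $e$ and $q$, define
\begin{equation}\label{eq:hv}
h_i=e+\sigma_i+t_i,\qquad v_i=q+|S_1\cdots S_{i-1}|+\sigma_i+t_i'.
\end{equation}

\begin{lemma}\label{lem:rewind}
Let $k$ be one more card, and suppose that the following hold for every $i$.
\begin{itemize}
\item The first card of $S_i$ has target $h_i$, and $a_i'$ has target $h_i+|S_i|$.
\item The last card of $S_{i-1}$ (or $k$, if $i=1$) has value $v_i$, and $a_i$ has value $v_i+|S_i|$.
\item The last card of $S_m$ has value $|X|+2$.
\end{itemize}
Then the game does the following.
\begin{enumerate}
\item \textup{(Dealing.)} If $|T|=e$ and $H$ is nonempty, it leads from hand $X'H$ and table $T\Theta$ to hand $H$ and table $T\Theta^+$.
\item \textup{(Collecting.)} If $x$ is a card and $|kxQ|=q$, it leads from hand $kxQ\Theta^+$ to hand $xkXQ\Theta$, without changing the table.
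\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose that $S_i$ is at the front of the hand and that the pieces preceding it in $X'$ are in their slots. Then the slot of $S_i$ is at height $h_i$. The first card of $S_i$ cuts there and brings $a_i'$ to the top, and $a_i'$ completes a pop of $S_i$.

For (2), suppose that the hand consists of $(S_1\cdots S_{i-1})^{\rev}kxQ$ followed by the track with $S_i,\dots,S_m$ in their slots. Write it as $US_iU'$, where $U$ ends with $a_i$. Then $|U|=v_i$, which is the value of the top card. The next two steps are
\[
US_iU'\ \to\ U^{\rev}S_iU'\ \to\ S_i^{\rev}UU'.
\]
By induction the hand becomes $X^{\rev}kxQ\Theta$. The last card of $S_m$ is now on top, and it reverses $X^{\rev}kx$.
\end{proof}

In our application, the first cards of some pieces will already have targets. We will meet the first hypothesis for these pieces by choosing their slots.

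\section{Rearranging Strands}\label{sec:rearranging}

In this section we assume that we may choose the target of every card that comes to the top. Section \ref{sec:main} justifies this assumption. We fix positive integers $K$ and $G$.

\begin{definition}
A \dfn{layout} divides the table and the hand as follows. The table begins with some ignored cards, the \dfn{floor}. Above the floor comes an alternating sequence of \dfn{gaps} and \dfn{strands}, which begins with a gap and ends with a strand. The hand begins with such an alternating sequence, which also ends with a strand. The last strand of each list is its \dfn{frame}, and the cards between a frame and the core are ignored. The other strands are \dfn{movable}. The cards in the gaps are \dfn{loose}.

Suppose that every gap has at least $G/3$ cards. The layout is \dfn{open} if the hand begins with a gap, and \dfn{ready} if the hand begins with a movable strand. The \dfn{shape} of a layout records the sequence of strands in each list and the lengths of the gaps. A \dfn{mark} on a shape is a place in one of its gaps, at distance at least $G/3$ from both ends of that gap.
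\end{definition}

We use three kinds of \dfn{operation}. Each depends on a parameter $\mu$, which ranges over an interval of $K$ consecutive integers.

\begin{itemize}
\item A \dfn{free cut} is a single cut at height $\mu$.
\item A \dfn{trim} is a push with cuts at heights $\mu+t$ and $\mu$ in the same gap, where $t\ge K$ is fixed.
\item A \dfn{release} is a pop with cuts at heights $\mu$ and $\mu+t$, where $t\ge K$ is the length of the gap at the front of the hand. It brings the first card of a strand to the top.
\end{itemize}

Apart from the second cut of a release, every cut is required to lie in a gap, at distance at least $K$ from both ends.

\begin{lemma}\label{lem:transfer}
There are absolute constants $N_0$ and $g$ such that the following holds for every $K$, with $G=gK$. Consider an open layout with at most five movable strands.
\begin{enumerate}
\item At most $N_0$ free cuts lead to a layout in which a prescribed frame is on the table and all movable strands are on the table in a prescribed order.
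\item Take a marked ready shape with the same strands, the same two frames and the same number of loose cards. At most $N_0$ operations lead to a layout of this shape. The last operation is the only release.
\end{enumerate}
In both parts, the parameter of each operation may be chosen arbitrarily from its interval, with the later operations adapting to the choice. In \textup{(2)}, one of the free cuts decides which place between loose cards will end up at the mark. As its parameter varies, that place runs through $K$ consecutive places, and neither this cut nor any later cut is within distance $K$ of it.
\end{lemma}

\begin{proof}
For (1), we make every cut within $K$ of the midpoint of a gap. If the hand contains movable strands, one pop moves all of them to the table. If the wrong frame is now on the table, a cut in the last gap of the table exchanges the frames. Next, take the movable strands in the prescribed order. Push each one, cutting in the gaps after and before it, and then pop it into the last gap of the table. This takes at most $23$ cuts. Each cut divides the length of the shortest gap by at most $3$, so all gaps keep at least $10K$ cards if $g$ is large.

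For (2), call the two prescribed lists the final hand and the final table. Apply (1) so that the table carries the movable strands of the final table, then those of the final hand, and then the frame of the final hand. We continue in three stages.

\emph{Stage 1: the gaps of the final hand.} Use pushes to shorten each gap of the table to between $10K$ and $20K$ cards. The surplus accumulates at the front of the hand. Now take the gaps of the final hand one at a time. Pop loose cards into the gap until it is between $20K$ and $30K$ cards too long, and then trim it to its exact length. There are enough loose cards for this when $g$ is large, because the final table needs at least $G/3$ of them.

If the gap is marked, we insert one push before the trim. Both of its cuts are among the first $10K$ places of the gap, and the trim is then made more than $K$ places beyond the mark. The second cut of this push is the free cut described in the statement.

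\emph{Stage 2: the gaps of the final table.} Cut near the middle of the gap in front of the first strand of the final hand. The hand now consists of one gap followed by the final hand, and the table carries the strands of the final table. Shorten the gaps of the table as in Stage 1, and give all of them except the last their exact lengths in the same way. This time there are enough loose cards because the last gap needs at least $G/3$. Pop loose cards into the last gap until the gap at the front of the hand has between $10K$ and $20K$ cards. If the last gap is marked, make the extra push from its first $10K$ places.

\emph{Stage 3: the release.} Release into the last gap of the table, more than $K$ places beyond the mark if this gap is marked. Every other gap has its prescribed length and the number of loose cards is correct, so this gap has its prescribed length too.

Only the trims and the release need exact lengths. The number of operations is bounded in terms of the number of strands, and so is independent of $g$ and $K$.
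\end{proof}

\section{Proof of Main Result}\label{sec:main}

\subsection{The Layers}\label{subsec:layers}

Take $N_0$ and $g$ from Lemma \ref{lem:transfer}, and put $N=50N_0$ and $D=100N$. We choose $K$ sufficiently large in terms of $N_0$ and $g$, put $G=gK$, and then choose $\Pi$ sufficiently large in terms of $K$. All of these are absolute constants. The constants implicit in $O(K)$ and $O(1)$ below depend only on $N_0$ and $g$.

Fix the number of layers $L\ge2$. For $1\le\ell\le L$, set
\[
b_\ell=5G(L-\ell+1),\qquad e_\ell=b_\ell-2G,\qquad \zeta_\ell=L\Pi+2G(L-\ell),\qquad r_\ell=(L-\ell)\Pi .
\]

Layer $\ell$ owns a string $A_\ell$ of three cards, a \dfn{pad} $P_\ell$ of $\Pi-G-1$ cards, and $20G$ loose cards. If $\ell<L$, it also owns five \dfn{switch cards} $x,\bar x,y,\bar y,k$. We define strings $B_\ell$ and $C_\ell$ recursively, and call
\begin{equation}\label{eq:rest}
\bar xkA_\ell,\qquad B_\ell,\qquad C_\ell\bar y,\qquad xy
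\end{equation}
the \dfn{resting strands} of layer $\ell$ for $1\le\ell<L$. Layer $0$ has a single resting strand, which consists of $2L\Pi$ cards that are never played.

The string $B_\ell$ consists of $G$ loose cards. The string $C_\ell$ consists of the resting strands of layer $\ell-1$ followed by $P_\ell$, with a gap of at least $G$ loose cards in front of each. These gaps use up the other $19G$ loose cards, and their exact lengths are chosen later. Put
\[
X_\ell=A_\ell\,\Gamma\,B_\ell\,\Gamma'\,C_\ell,\qquad \lambda_\ell=|X_\ell|,
\]
where $\Gamma$ and $\Gamma'$ are placeholders, each standing for $G$ loose cards of the next layer. The difference $\gamma=\lambda_{\ell+1}-\lambda_\ell$ is independent of $\ell$, and $\gamma=\Pi+O(K)$.

Next to the east end of the core we put a string $R$ of $\lambda_L+\zeta_1+\Pi$ cards, the \dfn{reserve}.

\begin{definition}
A \dfn{starting position} of layer $\ell$ is a deck whose hand is the west list and begins with $A_\ell$, and whose table has the form
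\[
U\,B_\ell\,Z\,C_\ell\,U'\,R,\qquad |U|=b_\ell,\quad |Z|=\zeta_\ell,\quad |U'|=G+1+r_\ell .
\]
For $\ell<L$, a \dfn{track of layer $\ell$} is a string $P_{\ell+1}U'R$ with $|U'|=G+1+r_{\ell+1}$. The reserve begins after exactly $r_\ell$ cards of such a track.
\end{definition}

Only the lengths of $U$, $Z$ and $U'$ will matter. The purpose of $Z$ is to make the values used for collecting differ from one layer to the next.

\begin{proposition}\label{prop:layers}
One can give targets to some cards and values to some others, with no two targets equal, no two values equal, and all of them bounded by a constant multiple of $L$, so that the following holds. For each $\ell\in\{1,\dots,L\}$ there are strings $A_\ell'$, $B_\ell'$, $C_\ell'$ with these properties.
\begin{enumerate}
\item From any starting position of layer $\ell$, the game leads to the deck obtained by replacing $A_\ell,B_\ell,C_\ell$ with $A_\ell',B_\ell',C_\ell'$. This part of the game, the \dfn{drive} of layer $\ell$, has at least $2^{\ell-1}$ steps. Both $A_\ell'$ and $B_\ell'$ have $O(K)$ cards.
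\item If $\ell<L$, then $X_\ell$ and $X_\ell'=A_\ell'\Gamma B_\ell'\Gamma'C_\ell'$ are concatenations of the same pieces, and each placeholder lies in the interior of a piece. The hypotheses of Lemma \ref{lem:rewind} hold for these pieces, the switch card $k$ and any track of layer $\ell$, with $e=e_\ell$ and $q=\zeta_\ell+3$.
\item If $\ell<L$, let $z$ be the first card of $A_\ell'$. After subtracting $b_{\ell+1}$, the targets of $x$ and $\bar x$ lie in $[G,G+K)$, those of $y$ and $\bar y$ lie in $[2G,2G+K)$, and that of $z$ lies in $[4G,4G+K)$.
\end{enumerate}
\end{proposition}

We construct the layers in increasing order of $\ell$, subject to two rules. Subsections \ref{subsec:drives} and \ref{subsec:rewinding} describe the construction, and Subsection \ref{subsec:choices} shows that the rules can always be obeyed.

The first rule concerns cuts. During the drive of layer $\ell$, a \dfn{seam} is a place where a cut in one of its layouts has put two cards next to each other. A cut in a gap is \dfn{fresh} if it is at distance at least $D$ from every seam and from both ends of the gap.

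\begin{itemize}
\item[(R1)] Every cut made in a gap of layer $\ell$ is fresh.
\end{itemize}

The second cut of a release lies at the front of a strand, so (R1) does not apply to it. A fresh cut brings to the top a loose card that has not yet been played, and we may choose its target.

The second rule keeps the targets, slots and values apart. The \dfn{leaders} of layer $\ell$ are the first card of $A_\ell$, the loose cards of layer $\ell$ that fresh cuts bring to the top, and the cards $x,\bar x$ of layer $\ell-1$. We maintain three sets of integers, called the \dfn{height}, \dfn{slot} and \dfn{distance registers}. Initially the only entries are the distances $\lambda_\ell+2$ for $1\le\ell<L$. If a leader of layer $\ell$ has target $h$ and is preceded by $\pi$ cards in $X_\ell$, we enter
\begin{equation}\label{eq:entries}
h,\qquad h-e_\ell-r_\ell,\qquad h-e_\ell+\pi+\zeta_\ell
\end{equation}
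in the three registers, respectively. Each number is entered as soon as it is determined. A few further entries are specified in Subsection \ref{subsec:rewinding}.

\begin{itemize}
\item[(R2)] Each new entry differs by at least $D$ from every other entry of its register.
\end{itemize}

There is one exception to (R2), which is also stated in Subsection \ref{subsec:rewinding}.

\subsection{Drives}\label{subsec:drives}

Suppose that the layers below $\ell$ have been constructed. First we fix the lengths of the gaps in $C_\ell$. If $\ell\ge2$, we can vary the gap before each of the leaders $x,\bar x$ of layer $\ell-1$ over $K$ lengths, compensating in the last gap. We use this freedom to obey (R2) for the distances of these two leaders.

Consider a starting position of layer $\ell$. We regard it as a layout with floor $U$ and frames $W=A_\ell$ and $P=P_\ell$. The movable strands are $Z$ and the resting strands of layer $\ell-1$. We let the first card of $W$ make a free cut near the middle of a gap of $C_\ell$. This produces an open layout.

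If $\ell\ge 2$, we now run layer $\ell-1$ twice. Until further notice, $A,B,C,A',B',C'$ and $x,\bar x,y,\bar y,k,z$ refer to layer $\ell-1$. For a card $u$, let $h_u$ be its target minus $b_\ell$. We write $[t]$ for a gap of $t$ loose cards of layer $\ell$, and $[*]$ for a gap containing all the remaining loose cards of the layout. We omit the floor and everything beyond the frames.

A \dfn{round} consists of three calls. Each call starts by using Lemma \ref{lem:transfer}(2) to reach a ready shape. It ends when a card of layer $\ell-1$ cuts in a gap of layer $\ell$. We put the mark at the place of that cut. Proposition \ref{prop:layers}(3) guarantees that this place is at least $G/3$ from both ends of its gap, so each call ends in an open layout.

\subsubsection*{Call 1: driving}
We reach the shape
\begin{align*}
\text{hand:}&\quad xy\gap{5G-h_x-2}B\gap{G}Z\gap{G}C\bar y\gap{G}P,\\
\text{table:}&\quad \gap{h_x-2}\bar xkA\gap{*}W.
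\end{align*}
The card $x$ cuts between $k$ and $A$, which gives
\begin{align*}
\text{hand:}&\quad A\gap{*}W,\\
\text{table:}&\quad \gap{h_x-2}\bar xkxy\gap{5G-h_x-2}B\gap{G}Z\gap{G}C\bar y\gap{G}P.
\end{align*}
There are $b_\ell+5G=b_{\ell-1}$ cards before $B$, and $\zeta_\ell+2G=\zeta_{\ell-1}$ cards between $B$ and $C$. There are $G+1+\Pi+r_\ell=G+1+r_{\ell-1}$ cards between $C$ and the reserve. So this is a starting position of layer $\ell-1$, and the drive of that layer follows. Then $z$ is on top, and it cuts in the gap before $B'$. The movable strands are now $\bar xkxy$, $A'$, $B'$, $C'\bar y$ and $Z$.

\subsubsection*{Call 2: dealing}
We reach the shape
\begin{align*}
\text{hand:}&\quad A'\gap{G}B'\gap{G}C'\bar y\gap{G}\bar xkxy\gap{G}Z\gap{*}W,\\
\text{table:}&\quad \gap{3G}P.
\end{align*}
The hand begins with $X_{\ell-1}'$. The table consists of $b_\ell+3G=e_{\ell-1}$ cards followed by a track of layer $\ell-1$. By Lemma \ref{lem:rewind}(1), the pieces of $X'_{\ell-1}$ are dealt into this track. Then $\bar y$ is on top, and it cuts in the gap $[3G]$. The movable strands are now $\bar y$, $\bar xkxy$ and $Z$.

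The dealt pieces contain $2G$ loose cards of layer $\ell$, which are out of the layout until the next call returns them. Some pieces lie inside the frame $P$, which we continue to denote by $P$.

\subsubsection*{Call 3: collecting}
We reach the shape
\begin{align*}
\text{hand:}&\quad \bar y\gap{*}W,\\
\text{table:}&\quad \gap{h_{\bar y}-1}\bar xkxy\gap{G}Z\gap{G}P.
\end{align*}
The card $\bar y$ cuts between $\bar x$ and $k$. The hand then consists of $kxy\gap{G}Z\gap{G}$, which has $\zeta_{\ell-1}+3$ cards, followed by the filled track. By Lemma \ref{lem:rewind}(2), the game leads to
\begin{align*}
\text{hand:}&\quad xkA\gap{G}B\gap{G}Cy\gap{G}Z\gap{G}P,\\
\text{table:}&\quad \gap{h_{\bar y}-1}\bar x\bar y\gap{*}W,
\end{align*}
with the track empty again. Finally $x$ cuts in the first gap of the table.

\medskip

After the round, the strands of layer $\ell-1$ are $xkA$, $B$, $Cy$ and $\bar x\bar y$. These are the resting strands \eqref{eq:rest} with $x\leftrightarrow\bar x$ and $y\leftrightarrow\bar y$ exchanged. We perform a second round with these roles exchanged, which restores the resting strands exactly. If $\ell=1$, we omit both rounds.

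To finish the drive, we use Lemma \ref{lem:transfer}(1) to put all movable strands on the table, with $Z$ first and with $P$ as the frame. Let $A_\ell'$ be the gap and frame that remain in the hand. Let $B_\ell'$ be the gap before $Z$, and let $C_\ell'$ be the part of the table after $Z$, up to the end of $P$.

The targets that we have assigned reproduce this sequence of steps from every starting position of layer $\ell$, since it depends on $U$, $Z$ and $U'$ only through their lengths. For $\ell\ge2$ it contains two drives of layer $\ell-1$, and for $\ell=1$ it has at least one step. This proves Proposition \ref{prop:layers}(1).

Cut $X_\ell$ in front of each leader, and call the resulting strings \dfn{blocks}.

\begin{lemma}\label{lem:blocks}
The string $X_\ell'$ is a concatenation of the blocks of $X_\ell$. There are at most $N/2$ blocks.
\end{lemma}

\begin{proof}
The two strings have the same cards. It therefore suffices to show that two cards that are consecutive within a block are consecutive, in the same order, in $X_\ell'$.

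Each call preserves the order of the loose cards within a gap, apart from its final cut. Hence two consecutive loose cards of $X_\ell$ are separated only by a fresh cut, which makes the second card a leader. The strands of layer $\ell-1$ and the two frames end the drive exactly as they began it.

Next consider a loose card next to a strand. The operations of Lemma \ref{lem:transfer} separate such a pair only in a release, which occurs in front of one of the cards $x,\bar x,y,\bar y,z$ of layer $\ell-1$. The calls do not separate such pairs. In Calls 2 and 3 this is because the two gaps that fill the placeholders travel inside pieces. Of these five cards, only $x$ and $\bar x$ begin resting strands, and they are leaders.

Finally, the last card of $A_\ell$ remains the last card of the west frame, the first card of $B_\ell$ remains directly above the floor, and $Z$ keeps both of its neighbors. So the placeholders of $X_\ell$ keep their neighbors as well.

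Lemma \ref{lem:transfer} is used at most seven times, each time for at most $2N_0$ cuts. With the first cut and the six cuts that end the calls, this gives at most $14N_0+10\le N/2$ leaders.
\end{proof}

The same count shows that there are never more than $N$ seams.

\subsection{Rewinding}\label{subsec:rewinding}

Now suppose that $\ell<L$. We establish parts (2) and (3) of Proposition \ref{prop:layers}.

The first card $z$ of $A_\ell'$ is a leader that has not yet been played. We give targets to $z$ and to the switch cards $x,\bar x,y,\bar y$ of layer $\ell$ in the intervals required by (3). For $z$ we enter the three numbers \eqref{eq:entries}. The cards $x$ and $\bar x$ are leaders of layer $\ell+1$, and we enter their heights and slots now. For $y$ and $\bar y$ we enter only the targets, as heights. Every leader of layer $\ell$ now has a target.

We split each block into two pieces, a \dfn{cap} followed by a \dfn{body}. If the leader belongs to layer $\ell$, the cap consists of the first two cards of the block. Otherwise the block begins with one of the resting strands $xy$ and $\bar xkA_{\ell-1}$ of layer $\ell-1$, and the cap consists of that strand and the next card. Thus there are at most $N$ pieces, and a cap has at most six cards.

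By (R1), the last cards of the caps and the first and last cards of the bodies are distinct cards of layer $\ell$ that have no values yet. The placeholders lie in the interiors of bodies. It remains to choose the slots. We then assign all the missing targets and values as Lemma \ref{lem:rewind} prescribes, with $e=e_\ell$ and $q=\zeta_\ell+3$.

\subsubsection*{Slots for the caps}
All slots of bodies will come after all slots of caps. Let $S_i$ be a cap whose leader has target $h$. Let $t$ be the total length of the caps that precede $S_i$ in $X_\ell'$ and whose leaders have smaller targets. We put
\[
\sigma_i=h-e_\ell-t .
\]
We have $0\le t\le6N$, and by (R2) the targets of leaders differ by at least $D=100N$. So the slots of the caps are in the same order as their targets. It follows that $t=t_i$ and $h_i=h$ in \eqref{eq:hv}, as required. Also $0\le t_i'\le 6N$, so $v_i$ and $v_i+|S_i|$ are within $6N+9$ of the distance entered for the leader in \eqref{eq:entries}.

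We must check that the slot lies in a part of the track that is the same in every call. At most two movable strands of layer $\ell$ have more than $O(K)$ cards at any time. They are $Z$ and the strand that contains layer $0$, and each has at least $L\Pi$ cards.

If one of these two strands was below the cut for which the target $h$ was chosen, then $\sigma_i>L\Pi>r_\ell$, and the slot lies in the reserve. Otherwise, $h-e_\ell$ is at least $G$ and is $O(K)$. The same bounds hold for $z$ and for the cards $x,\bar x$ of layer $\ell-1$. In these cases the slot lies in the first half of the pad $P_{\ell+1}$. In all cases $\sigma_i\le\lambda_\ell+\zeta_\ell+2G$.

\subsubsection*{Slots for the bodies}
If $S_i$ is the $j$th body in $X_\ell'$, we choose $\sigma_i$ from the interval
\[
\lambda_\ell+\zeta_\ell+\Pi-jK-\{0,1,\dots,K-1\}.
\]
These slots lie in the reserve, after those of the caps. Their order is fixed in advance, so $t_i$ and $t_i'$ are already known. Hence each of $h_i$ and $v_i$ equals $\sigma_i$ plus a known constant.

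We enter $\sigma_i-r_\ell$ as a slot, $h_i$ and $h_i+|S_i|$ as heights, and $v_i$ and $v_i+|S_i|$ as distances. Here is the exception to (R2): the two heights of one body need not differ from each other by $D$, and neither need its two distances. They are distinct in any case.

\subsubsection*{Consistency}
The position of a slot relative to the start of the reserve is $\sigma_i-r_\ell$. This is within $6N$ of its entry in the slot register. By (R2), any two slots, in the same layer or in different layers, are therefore at least two places apart. None is next to the last card of a pad. So no card is given two different targets or values.

Every target is either an entry of the height register or exceeds the target of a leader by the length of its cap. Each card is a leader of at most one layer. Every assigned value is one of the initial entries $\lambda_\ell+2$, one of the two distances of a body, or one of two distinct numbers within $6N+9$ of the distance of a leader. By (R2), the targets are distinct and so are the values. All of them are bounded by a constant multiple of $L\Pi$.

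This completes the proof of Proposition \ref{prop:layers}, provided that (R1) and (R2) can be obeyed.

\subsection{Making the Choices}\label{subsec:choices}

The registers have $\Theta(L)$ entries, while each choice has only $K$ options. The next lemma shows that few entries are relevant to any one choice.

\begin{lemma}\label{lem:sparse}
At every stage of the construction, each interval of length $3K$ contains $O(1)$ entries of each register.
\end{lemma}

\begin{proof}
In the construction of layer $\ell$, the only strands with more than $O(K)$ cards are $Z$, the pad, and the strand containing layer $0$. Their lengths are $\zeta_\ell$, $\Pi+O(K)$ and $\lambda_\ell-\Pi+O(K)$. All other strands and all gaps together have $O(K)$ cards. It follows from \eqref{eq:hv}, \eqref{eq:entries} and the choice of slots that each entry belonging to layer $\ell$ equals $\varphi(\ell)+O(K)$, where $\varphi$ has the following form:
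\[
\begin{array}{lll}
\text{register}&\varphi(\ell)&\varphi(\ell+1)-\varphi(\ell)\\ \hline
\text{height}& b_\ell+i\lambda_\ell+j\zeta_\ell+m\Pi & -5G+i\gamma-2jG\\
\text{slot}& -r_\ell+i\lambda_\ell+j\zeta_\ell+m\Pi & \Pi+i\gamma-2jG\\
\text{distance}& i\lambda_\ell+j\zeta_\ell+m\Pi & i\gamma-2jG.
\end{array}
\]
Here $i,j,m$ are integers with $0\le i,j\le3$ and $|m|\le5$. For distances we have $(i,j)\ne(0,0)$. Indeed, the initial entries have $i=1$, and every other distance includes the term $\zeta_\ell$.

Since $\gamma=\Pi+O(K)$ and $\Pi$ is large, each slope in the last column has absolute value at least $2G$. So for each of the $O(1)$ functions $\varphi$, only $O(1)$ layers can contribute to a given interval of length $3K$. Each layer has $O(1)$ entries.
\end{proof}

\begin{lemma}\label{lem:choices}
If $K$ is sufficiently large in terms of $N_0$ and $g$, every choice in the construction can be made in accordance with \textup{(R1)} and \textup{(R2)}.
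\end{lemma}

\begin{proof}
Each choice is that of a parameter $\mu$ from $K$ consecutive integers. We show that the rules exclude $O(1)$ of them. Recall that $N$ and $D$ are $O(1)$.

Consider first a gap length in $C_\ell$, the target of $z$ or of a switch card, the slot of a body, or a free cut. Each number to be entered is $\mu$ plus a constant, so by Lemma \ref{lem:sparse}, rule (R2) excludes $O(1)$ values. For a free cut, (R1) excludes at most $2D+1$ values for each of the at most $N$ seams.

For the free cut that determines a mark, we also require the place that will be marked to be at distance at least $D$ from every seam. This excludes $O(1)$ further values. By Lemma \ref{lem:transfer}, no later operation cuts near that place, so the cut that ends the call is fresh.

It remains to consider a trim or a release, where $\mu$ determines two cuts. Rule (R1) again excludes $O(1)$ values. The two heights have the form $\mu+\text{constant}$ and differ by $t\ge K\ge D$, and the same is true of the two slots. The first card played is already known, so its distance is also $\mu$ plus a constant.

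The second card played is the card just after the first cut. The seams divide the range of $\mu$ into at most $N+1$ intervals. On each of these, the position of that card in $X_\ell$ is $\mu$ plus a constant. Its distance is therefore $2\mu$ plus a constant, and the difference between the two new distances is $\mu$ plus a constant. By Lemma \ref{lem:sparse}, rule (R2) excludes $O(1)$ values in each interval.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Take the cards, targets and values of Proposition \ref{prop:layers}, and arrange the cards in a starting position of layer $L$. Let the hand be exactly $A_L$, and use new cards for $U$, $Z$ and $U'$.

There is an absolute constant $c_0$ such that the number of cards outside the core, every target and every assigned value are all at most $c_0L$. Given any $n>2c_0L$, choose the length of the core so that the deck has $n$ cards. A card with target $h$ receives the value $n-h>c_0L$. All values assigned so far are then distinct elements of $\{2,\dots,n\}$. Give the remaining values to the remaining cards in any way.

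The game on this deck begins with the drive of layer $L$, so $f(n)\ge2^{L-1}$. For large $n$ we may take $L=\lfloor n/(3c_0)\rfloor$, which gives $f(n)\ge2^{cn}$ for an absolute constant $c>0$. The second assertion follows from Knuth's bound $f(n)\le F_{n+1}-1$ \cite{Knu}.
\end{proof}

\section{Open Questions and Future Directions}\label{sec:open}

\subsection{The Growth Rate}

Theorem \ref{thm:main} and Knuth's bound place $f(n)^{1/n}$ between a constant greater than $1$ and the golden ratio, for large $n$.

\begin{question}
Does $\lim_{n\to\infty}f(n)^{1/n}$ exist? Is the limit superior smaller than the golden ratio?
\end{question}

Our layers are far too large to say anything about decks that a computer can search.

\begin{problem}
Find a construction in which a few dozen additional cards double the length of the game.
\end{problem}

\subsection{Complexity}

The final deck can be computed in polynomial space by playing the game. Theorem \ref{thm:main} shows that this method does not run in polynomial time. Our layers only count, however, and their behavior is easy to predict.

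\begin{question}
Is it \textup{PSPACE}-complete to decide, given a deck and a card, whether that card is ever played?
\end{question}

A reduction along the lines of this paper would need a version of Lemma \ref{lem:rewind} that can restore a layer after any one of several possible drives.

\end{document}
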